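# Vertical singular diffusion and the overturning of shocks in $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the level set equation with vertical singular diffusion that Giga, and Tsai, Giga and Osher, proposed for tracking discontinuous solutions of first order equations. In every dimension we prove that it has a unique viscosity solution, which is the limit of every smooth convex regularization. We then show that graphs never overturn if and only if the strength of the diffusion is at least an explicit constant. In that range the zero level set is bounded by the extremal proper viscosity sub- and supersolutions of the first order equation. For a scalar conservation law with a possibly nonconvex flux, it recovers the Kruzhkov entropy solution.

## 1. Introduction

Solutions of a first order equation whose Hamiltonian depends on the unknown can develop jumps. We consider equations of the form
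$$u_t+H(x,u,\nabla u,-1)=0\qquad\text{in }\mathbb R^n\times(0,\infty).\tag{1.1}$$
We write $z=(x,y)$ and $P=(p,q)$ for points of $\mathbb R^n\times\mathbb R$. Throughout, $H(z,P)$ is positively one-homogeneous in $P$ and satisfies
$$|H(z,P)-H(z',P')|\le L|z-z'||P|+L|P-P'|.\tag{1.2}$$
The choice $H=f'(y)\cdot p$ gives the conservation law
$$u_t+\operatorname{div}f(u)=0.\tag{1.3}$$
The choices $H=-c(y)|p|$ and $H=-c(y)|P|$ give the growth models $u_t=c(u)|\nabla u|$ and $u_t=c(u)\sqrt{1+|\nabla u|^2}$, which are not in divergence form. Condition (1.2) holds when $f'$ and $c$ are bounded and Lipschitz.

The graph of a smooth solution moves as a level set of a solution of $\psi_t+H(z,\nabla\psi)=0$. When a shock forms, this level set overturns and ceases to be a graph. Giga [G01] and Tsai, Giga and Osher [TGO] proposed to correct this with a diffusion that acts only on vertical parts of the level set:
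$$\psi_t+H(z,\nabla\psi)=M|\nabla\psi|\,\partial_y\Big(\frac{\psi_y}{|\psi_y|}\Big)\qquad\text{in }\mathbb R^{n+1}\times(0,\infty),\tag{1.4}$$
where $M>0$. Formal arguments and numerical experiments predicted that, for $M$ above a finite threshold, the level set stays a graph and its shocks have the correct speed. We prove this prediction and determine the threshold.

**Main results.** Let $\mathcal A$ be the class of bounded, uniformly continuous functions on $\mathbb R^{n+1}$ that are constant on $\{y\ge R\}$ and on $\{y\le -R\}$ for some $R$. The two constants may differ. Together with (1.4) we consider the regularized equations
$$\psi_t+H(z,\nabla\psi)=M|\nabla\psi|\operatorname{div}\big(\nabla W_k(\nabla\psi)\big).\tag{1.5}$$
Here $W_k$ is any sequence of smooth convex functions with $W_k(p,q)\to|q|$ locally uniformly. For example, $W_k=k^{-1}\log\cosh(kq)$ replaces the sign of $\psi_y$ by $\tanh(k\psi_y)$.

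**1.1 Theorem (Well-posedness).** *For every $M>0$ and $\psi_0\in\mathcal A$, equation (1.4) has a unique bounded viscosity solution $\psi\in C(\mathbb R^{n+1}\times[0,\infty))$ with $\psi(\cdot,0)=\psi_0$. The solutions $\psi_k$ of (1.5) with the same initial datum converge to $\psi$ locally uniformly.*

For an interval $J=[\alpha,\beta]$ with $\alpha<\beta$, define
$$M_*(J)=\frac12\sup\int_{r_1}^{r_2}\Big(H(x,y,p,0)-\frac1{r_3-r_1}\int_{r_1}^{r_3}H(x,s,p,0)\,ds\Big)dy.\tag{1.6}$$
The supremum is over $x\in\mathbb R^n$, $|p|=1$, and $r_1\le r_2\le r_3$ in $J$ with $r_1<r_3$. Thus $0\le M_*(J)\le L(\beta-\alpha)$.

Let $u_0:\mathbb R^n\to J$ have upper and lower semicontinuous envelopes $u_0^*$ and $u_{0*}$. We say that $\psi_0\in\mathcal A$ *represents* $u_0$ if
$$\{\psi_0\ge0\}=\{y\le u_0^*(x)\},\qquad \{\psi_0>0\}=\{y<u_{0*}(x)\}.$$
One such function is
$$\psi_0(z)=\min\{\operatorname{dist}(z,\{y\ge u_{0*}\}),1\}-\min\{\operatorname{dist}(z,\{y\le u_0^*\}),1\}.\tag{1.7}$$
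The next theorem uses Giga's *proper* sub- and supersolutions of (1.1). These are viscosity sub- and supersolutions that also obey a condition on the speed of shocks; see Definition 6.1.

**1.2 Theorem (Sharp threshold).** *Assume that*
$$H(x,\alpha,0,-1)\le0\le H(x,\beta,0,-1)\qquad\text{for all }x.\tag{1.8}$$
*Let $\psi$ solve (1.4) with an initial datum representing $u_0:\mathbb R^n\to J$.*

*(a) If $M\ge M_*(J)$, then for every $u_0$,*
$$\{\psi\ge0\}=\{y\le\overline u(x,t)\},\qquad\{\psi>0\}=\{y<\underline u(x,t)\}.$$
*Here $\overline u$ is the largest $J$-valued proper subsolution of (1.1) with $\overline u(\cdot,0)\le u_0^*$, and $\underline u$ is the smallest $J$-valued proper supersolution with $\underline u(\cdot,0)\ge u_{0*}$. In particular, these sets do not depend on $M$.*

*(b) If $M<M_*(J)$, then there is a smooth $u_0$ whose graph overturns: $\psi(x,y_1,t)<0<\psi(x,y_2,t)$ for some $x$, $t$ and $y_1<y_2$.*

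Condition (1.8) only serves to keep the solution in $J$; see Remark 6.4. It always holds for conservation laws, where (1.6) becomes
$$M_*(J)=\frac12\sup\Big|f(r_2)-\frac{r_3-r_2}{r_3-r_1}f(r_1)-\frac{r_2-r_1}{r_3-r_1}f(r_3)\Big|.$$
This is half the largest gap between the flux and one of its chords. If $f(u)=u^2/2$ on $J$, it equals $(\beta-\alpha)^2/16$.

**1.3 Theorem (Entropy solutions).** *Let $H=f'(y)\cdot p$ and $M\ge M_*(J)$. For every $t\ge0$, the functions $\overline u(\cdot,t)$ and $\underline u(\cdot,t)$ agree a.e. with the entropy solutions of (1.3) with data $u_0^*$ and $u_{0*}$, respectively. If $u_0$ is continuous a.e. and $u$ is its entropy solution, then $\{\psi(\cdot,t)=0\}$ has measure zero and*
$$\chi_{\{\psi_k(\cdot,t)>0\}}\to\chi_{\{y<u(x,t)\}}\qquad\text{in }L^1_{\rm loc}(\mathbb R^{n+1}).$$

**Viscosity solutions.** The right-hand side of (1.4) is nonlocal along vertical segments on which $\psi$ is constant. We call these segments facets. Since $H$ varies along a facet, the facet may bend or break. We do not assign it a pointwise speed. Instead, we test with every admissible selection of $\operatorname{sign}\psi_y$ and require the resulting inequality at one contact point, which may depend on the selection.

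With this definition, the new part of the comparison principle reduces to a crossing property of functions of one variable (Lemma 2.2). The selections take values in $[-1,1]$, and this constraint produces (1.6).

Two techniques come from earlier work. To make room for faceted test functions we use the constancy argument of [GG98, Lemma 7.5]. To prove stability we perturb test functions by the resolvent of the regularized energy, as in [GGP] and [GP20]. This is a form of Evans's perturbed test function method [E].

**Literature overview.** The level set theory of [CGG, ES] was applied to discontinuous solutions of first order equations by Giga and Sato [GS]. Giga [G02] introduced proper solutions to handle shocks and related them to entropy solutions. The existence of a threshold for (1.4) was derived formally in [G01], and [TGO] developed numerical methods based on (1.4).

The closest rigorous result is due to M.-H. Giga and Y. Giga [GG03]. They analyze the critical strength for the Riemann problem of the one-dimensional Burgers equation and prove overturning below it. We know of no earlier proof that a finite $M$ suffices for general data, even for that equation. Brenier [B] obtained entropy solutions in all dimensions from a related level set formulation. There, monotonicity in $y$ is imposed as a constraint, and the theory uses the monotonicity in $L^2$ of a linear transport operator.

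Equation (1.4) is also a forced curvature flow with surface energy density $|q|$. The crystalline level set theories [CMNP, GP18, GP20] assume that the density is positive away from the origin, whereas $|q|$ vanishes on a hyperplane. Singular diffusion with a nonuniform force was treated for graphs over one variable in [GGR].

**Outline of the paper.** Section 2 contains two lemmas on the singular term. Section 3 defines viscosity solutions, and Section 4 proves the comparison principle. Theorems 1.1, 1.2 and 1.3 are proved in Sections 5, 6 and 7.

## 2. Vertical curvature

### 2.1. Calibrations

On a facet of an upper test function, $\operatorname{sign}\psi_y$ is replaced by a function of the following kind.

**2.1 Definition.** A *calibration* of $I=[a,b]$, $a<b$, is a function $\zeta\in C^1(I)$ with $|\zeta|\le1$, $\zeta(a)=-1$ and $\zeta(b)=1$.

Every calibration satisfies
$$\zeta'(a)\ge0,\qquad\zeta'(b)\ge0.\tag{2.1}$$

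**2.2 Lemma (Crossing).** *Let $G\in C^1([a_0,b_0])$ satisfy $|G(a_0)|>2$, $|G(b_0)|>2$ and $G(\hat y)=0$. Then there are a constant $c$ and an interval $I$ with $\hat y\in I\subset[a_0,b_0]$ such that $G-c$ or $c-G$ is a calibration of $I$.*

*Proof.* For $c\in[-1,1]$, let $S_c$ be the component of $\{|G-c|\le1\}$ containing $\hat y$. It is a compact, possibly degenerate, interval in $(a_0,b_0)$, and $|G-c|=1$ at its endpoints. Let $C_\pm$ be the set of $c$ for which $G-c$ takes the value $\pm1$ on $S_c$. Then $C_+\cup C_-=[-1,1]$, $-1\in C_+$ and $1\in C_-$.

Both sets are closed. Indeed, suppose that $c_j\to c$, $y_j\in S_{c_j}$, $y_j\to y$ and $G(y_j)-c_j=\pm1$. Then $|G-c|\le1$ between $\hat y$ and $y$, and $G(y)-c=\pm1$.

By connectedness there is $c\in C_+\cap C_-$. Choose $y_\pm\in S_c$ with $G(y_\pm)-c=\pm1$. If the closed interval between $y_+$ and $y_-$ contains $\hat y$, take it as $I$. Otherwise both points lie on one side of $\hat y$. In that case join the endpoint of $S_c$ on the other side to whichever of $y_\pm$ has the opposite value of $G-c$. ∎

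### 2.2. Resolvent equation

The Hessians of $W_k$ need not converge anywhere. We therefore construct test functions on which the operator in (1.5) has a prescribed limit.

**2.3 Lemma.** *Assume that $\nabla^2W_k>0$ for all $k$. Let $\theta>0$, $a\le b$, $P=(p,q)$ and*
$$F(z)=P\cdot z+\theta|x-\hat x|+\theta\operatorname{dist}(y,[a,b]).$$
*Let $\zeta\in C^\infty(\mathbb R)$ with $|\zeta|\le1$, and assume one of the following:*

*(i) $q=0$, $\zeta=-1$ on $(-\infty,a]$ and $\zeta=1$ on $[b,\infty)$;*

*(ii) $|q|>\theta$ and $\zeta\equiv\operatorname{sign}q$.*

*Then for every compact set $Z$ there are $F_k\in C^2(\mathbb R^{n+1})$ with $|\nabla F_k-P|\le2\theta$ such that*
$$F_k\to F,\qquad\operatorname{div}\big(\nabla W_k(\nabla F_k)\big)\to\zeta'(y)\qquad\text{uniformly on }Z.$$

*Proof.* Truncate each of the two distance terms in $F$ at a level above its maximum on $Z$. Extend the first periodically in $x$ and the second periodically in $y$, with a large period. Their sum is a function $\omega$ on a torus $\mathbb T$, with Lipschitz constant at most $\sqrt2\,\theta$. In case (i), make $\zeta$ smooth and periodic by letting it return from $1$ to $-1$ where the second truncated term is at its maximum. In both cases,
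$$\zeta\,(q+\omega_y)=|q+\omega_y|\qquad\text{a.e. on }\mathbb T.\tag{2.2}$$
Fix $\lambda>0$ so small that $g=\omega-\lambda\zeta'$ is $2\theta$-Lipschitz.

Modify $W_k$ outside the ball of radius $2\theta+1$ about $P$ so that its Hessian lies between two positive multiples of the identity, which may depend on $k$. Let $\omega_k$ minimize
$$\int_{\mathbb T}W_k(P+\nabla v)+\frac{|v-g|^2}{2\lambda}$$
over $v\in H^1(\mathbb T)$. It solves
$$\omega_k-\lambda\operatorname{div}\big(\nabla W_k(P+\nabla\omega_k)\big)=g.\tag{2.3}$$
The solution operator of (2.3) preserves order, as one sees by testing the difference of two equations with the positive part of the difference of the solutions. It also commutes with translations and with the addition of constants. Hence $\omega_k$ is $2\theta$-Lipschitz, and the modification of $W_k$ plays no role in (2.3). The De Giorgi–Nash and Schauder estimates [GT] give $\omega_k\in C^2$.

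Put $\mathcal E(v)=\int_{\mathbb T}|q+v_y|+|v-g|^2/(2\lambda)$. Minimality and the locally uniform convergence of $W_k$ give $\mathcal E(\omega_k)\le\mathcal E(\omega)+o(1)$. On the other hand, (2.2) and an integration by parts give
$$\mathcal E(v)-\mathcal E(\omega)\ge\int_{\mathbb T}\zeta(v-\omega)_y+\zeta'(v-\omega)+\frac{|v-\omega|^2}{2\lambda}=\int_{\mathbb T}\frac{|v-\omega|^2}{2\lambda}.$$
So $\omega_k\to\omega$ in $L^2$, and uniformly by the Lipschitz bound. The divergence in (2.3) equals $(\omega_k-g)/\lambda$, which converges uniformly to $\zeta'$. Take $F_k=P\cdot z+\omega_k$. ∎

## 3. Viscosity solutions

Let $Q=\mathbb R^{n+1}\times[0,\infty)$.

**3.1 Definition.** A *faceted test function* with facet $I=[a,b]$, $a<b$, is a sum $\varphi(x,t)+w(y)$ of $C^1$ functions with $w\ge0$ and $w=0$ on $I$. It *touches $v$ from above* at $(\hat x,\hat t)$ if $v\le\varphi+w$ in a neighborhood of $\{\hat x\}\times I\times\{\hat t\}$ and the *contact set*
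$$K=\{y\in I: v(\hat x,y,\hat t)=\varphi(\hat x,\hat t)\}$$
is nonempty.

**3.2 Definition (Viscosity solutions).** A bounded upper semicontinuous function $v$ on $Q$ is a *subsolution* of (1.4) if the following hold whenever $\hat t>0$.

(i) (*Conventional test.*) If $\Phi\in C^1$, $v-\Phi$ has a local maximum at $(\hat z,\hat t)$ and $\Phi_y(\hat z,\hat t)\ne0$, then $\Phi_t+H(\hat z,\nabla\Phi)\le0$ there.

(ii) (*Faceted test.*) If $\varphi+w$ with facet $I$ touches $v$ from above at $(\hat x,\hat t)$, then for every calibration $\zeta$ of $I$ there is $y\in K$ such that, at $(\hat x,\hat t)$,
$$\varphi_t+H(\hat x,y,\nabla\varphi,0)\le M|\nabla\varphi|\,\zeta'(y).\tag{3.1}$$

A function $v$ is a *supersolution* if $-v$ is a subsolution for the Hamiltonian $-H(z,-P)$. A *solution* is both a subsolution and a supersolution.

For a supersolution touched from below by $\varphi-w$, the faceted test reads
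$$\varphi_t+H(\hat x,y,\nabla\varphi,0)\ge-M|\nabla\varphi|\,\zeta'(y).\tag{3.2}$$
We state the next three lemmas for subsolutions only. The first combines the two tests. We write $\pi$ for the nearest point projection onto $I$.

**3.3 Lemma.** *Let $v$ be a subsolution, $\varphi+w$ a faceted test function with $w'\neq0$ outside $I$, and $\zeta$ a calibration of $I$. Suppose that the maximum of $v-\varphi-w$ over an open set containing $\{\hat x\}\times I\times\{\hat t\}$ is attained at $(\hat x,\hat y,\hat t)$, with $\hat t>0$. Then at some maximum point $(\hat x,y,\hat t)$,*
$$\varphi_t+H(\hat x,y,\nabla\varphi,w'(y))\le M|\nabla\varphi|\,\zeta'(\pi y).$$

*Proof.* If $\hat y\notin I$, use the conventional test and (2.1). If $\hat y\in I$, add a constant to $\varphi$ and use the faceted test. ∎

We shall use the half-relaxed limits $\limsup^*$ and $\liminf_*$ and the following standard property. If $v=\limsup^*v_k$ attains its maximum over a compact set only at interior points, then, along a subsequence, all maximum points of $v_k$ over that set approach the set of maximum points of $v$.

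**3.4 Lemma (Invariance).** *If $v$ is a subsolution, so are $\Theta(v)$ for every smooth $\Theta$ with $\Theta'>0$, and $\chi_{\{v\ge0\}}$.*

*Proof.* If $\varphi+w$ touches $\Theta(v)$ from above, then $\Theta^{-1}(\varphi)+Cw$ touches $v$ from above for large $C$, with the same contact set. Inequality (3.1) is homogeneous in the derivatives of $\varphi$, so it passes to $\Theta(v)$. The conventional test is handled in the same way.

For $\Theta_k(s)=\frac12+\frac12\tanh(ks+\sqrt k)$ we have $\chi_{\{v\ge0\}}=\limsup^*\Theta_k(v)$. The conventional test passes to this limit as usual.

Let $\varphi+w$ touch $\chi_{\{v\ge0\}}$ from above at $(\hat x,\hat t)$. Add $|x-\hat x|^2+|t-\hat t|^2$ to $\varphi$, and replace $w(y)$ by $\big|\int_{\pi y}^y|w'|\big|+\operatorname{dist}(y,I)^2$. Then $w'\ne0$ outside $I$, and the maximum points of $\chi_{\{v\ge0\}}-\varphi-w$ near the facet form the set $\{\hat x\}\times K\times\{\hat t\}$. Apply Lemma 3.3 at maximum points of $\Theta_k(v)-\varphi-w$ and pass to a subsequence. The limit is (3.1) at a point of $K$. ∎

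**3.5 Lemma (Barrier).** *There is $C=C(L,M)$ such that every subsolution $v$ satisfies, for all $z_0$, $t\ge0$ and $\rho>0$,*
$$v(z_0,t)\le\sup_{|x-x_0|,\,|y-y_0|\le3\rho}v(z,0)+C\|v\|_\infty(\rho^{-1}+\rho^{-2})\,t.$$

*Proof.* Let $N=2\|v\|_\infty$, which we may assume positive. Let $\vartheta$ be the even function with $\vartheta(0)=0$ and $\vartheta'(s)=\min\{(s-1)_+,1\}$ for $s\ge0$. Then $\vartheta(3)>1$. For $\gamma,T>0$ put
$$\varphi=N\vartheta\Big(\frac{|x-x_0|}\rho\Big)+\Big(\frac{2LN}\rho+\frac{MN}{\rho^2}\Big)t+\frac\gamma{T-t},\qquad w=N\vartheta\Big(\frac{y-y_0}\rho\Big).$$
The function $v-\varphi-w$ attains its maximum on $\mathbb R^{n+1}\times[0,T)$. Lemma 3.3, with $I=[y_0-\rho,y_0+\rho]$ and $\zeta=(y-y_0)/\rho$, excludes a maximum at positive time. At $t=0$ the function is bounded by the supremum in the statement, since $\varphi+w\ge N$ outside the set over which that supremum is taken. Let $\gamma\to0$. ∎

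## 4. Comparison principle

**4.1 Theorem (Comparison).** *Let $v_1$ be a subsolution and $v_2$ a supersolution of (1.4). If $v_1(\cdot,0)\le\psi_0\le v_2(\cdot,0)$ for some $\psi_0\in\mathcal A$, then $v_1\le v_2$ on $Q$.*

The proof occupies Sections 4.1–4.3.

### 4.1. Doubling of variables

Suppose that $v_1>v_2$ at some point with $t<T$. From now on all times lie in $[0,T)$. Write $D=v_1(z_1,t_1)-v_2(z_2,t_2)$. Lemma 3.5, used with small and with large $\rho$, gives
$$\lim_{r\to0}\ \sup\{D:|z_1-z_2|\le r,\ t_1,t_2\le r\}\le0,\tag{4.1}$$
$$\lim_{R\to\infty}\sup\{D:|y_1|\ge R,\ |y_1-y_2|\le1\}\le0.\tag{4.2}$$
Set
$$S(r)=\sup\Big\{D-\frac\gamma{T-t_1}-\frac\gamma{T-t_2}:|z_1-z_2|+|t_1-t_2|\le r\Big\}.$$
Fix $\gamma>0$ so that $S_0:=\lim_{r\to0}S(r)>0$, and put $\gamma_0=\gamma/T^2$. For $\varepsilon,\kappa\in(0,1)$ and $\eta\in[0,\varepsilon]$, define
$$\Psi=\frac{|x_1-x_2|^2+|t_1-t_2|^2}{2\varepsilon}+\kappa\sqrt{1+|x_1|^2}+\frac\gamma{T-t_1}+\frac\gamma{T-t_2},$$
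$$\Phi_\eta=D-\Psi-\frac{(|y_1-y_2|-\eta)_+^2}{2\varepsilon}.$$

We take $\varepsilon$ small, and then $\kappa$ small depending on $\varepsilon$, so that
$$\sup\Phi_\eta\ge\sup\Phi_0\ge S_0-\varepsilon>S_0/2.$$
On $\{\Phi_\eta\ge S_0/2\}$ we have $|z_1-z_2|+|t_1-t_2|\le C\sqrt\varepsilon$. By (4.2) and the penalty terms this set is compact, and by (4.1) it lies in $\{t_1,t_2>0\}$. So $\Phi_\eta$ attains its maximum, at positive times.

At a maximum point put
$$\tau_1=\Psi_{t_1},\quad\tau_2=-\Psi_{t_2},\quad p_1=\nabla_{x_1}\Psi,\quad p_2=-\nabla_{x_2}\Psi,$$
$$q=\varepsilon^{-1}(|y_1-y_2|-\eta)_+\operatorname{sign}(y_1-y_2),\qquad P=(p_2,q).$$
Then
$$\tau_1-\tau_2\ge2\gamma_0,\qquad|p_1-p_2|\le\kappa.\tag{4.3}$$
We also have $|z_1-z_2|\le\varepsilon|P|+\varepsilon$ and
$$\tfrac12\varepsilon|P|^2\le S(C\sqrt\varepsilon)-S_0+\varepsilon,$$
and the right-hand side tends to zero with $\varepsilon$. We can therefore fix $\varepsilon$ so that
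$$L|z_1-z_2||P|\le\gamma_0\tag{4.4}$$
at every maximum point, for all $\eta\in[0,\varepsilon]$ and all small $\kappa$. The quantities $\tau_i$ and $p_i$ are bounded independently of $\kappa$. We require $L\kappa\le\gamma_0/2$ and distinguish two cases.

### 4.2. Case I: some $\Phi_\eta$ has a maximum point with $q\ne0$

The conventional tests give
$$\tau_1+H(z_1,p_1,q)\le0\le\tau_2+H(z_2,p_2,q).$$
By (1.2), (4.3) and (4.4), this implies $2\gamma_0\le\gamma_0+L\kappa$, a contradiction.

### 4.3. Case II: $q=0$ at all maximum points of all $\Phi_\eta$

*Step 1: flattening.* Let $\ell(\eta)=\max\Phi_\eta$. For $0\le\eta'<\eta\le\varepsilon$, evaluate $\Phi_{\eta'}$ at a maximum point of $\Phi_\eta$. Since $|y_1-y_2|\le\eta$ there,
$$0\le\ell(\eta)-\ell(\eta')\le(\eta-\eta')^2/(2\varepsilon).$$
Hence $\ell$ is constant. A maximum point of $\Phi_0$ therefore also maximizes $\Phi_\varepsilon$. It has $y_1=y_2$, because $\Phi_\varepsilon>\Phi_0$ elsewhere.

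Denote this point by $(\hat x_1,\hat y,\hat t_1,\hat x_2,\hat y,\hat t_2)$, and evaluate $\tau_i,p_i$ there. Let $A_i=v_i(\hat x_i,\hat y,\hat t_i)$, so that $A_1>A_2$. Consider the closed sets
$$U_1=\{y:v_1(\hat x_1,y,\hat t_1)\ge A_1\},\qquad U_2=\{y:v_2(\hat x_2,y,\hat t_2)\le A_2\}.$$
Let $\hat\Psi$ be the value of $\Psi$ at the maximum point. Maximality for $\Phi_\varepsilon$ gives, for all $(x,t)$,
$$v_1(x,y,t)\le\varphi_1(x,t):=A_1+\Psi(x,t,\hat x_2,\hat t_2)-\hat\Psi\quad\text{if }\operatorname{dist}(y,U_2)\le\varepsilon,$$
$$v_2(x,y,t)\ge\varphi_2(x,t):=A_2-\Psi(\hat x_1,\hat t_1,x,t)+\hat\Psi\quad\text{if }\operatorname{dist}(y,U_1)\le\varepsilon.$$

Let $[a_0,b_0]$ be the component containing $\hat y$ of
$$\{y:\operatorname{dist}(y,U_1)\le\varepsilon/2,\ \operatorname{dist}(y,U_2)\le\varepsilon/2\}.$$
It is bounded by (4.2), and it contains $[\hat y-\varepsilon/2,\hat y+\varepsilon/2]$. For every facet $I$ with $\hat y\in I\subset[a_0,b_0]$, the function $\varphi_1$ touches $v_1$ from above and $\varphi_2$ touches $v_2$ from below, with $w=0$. The contact sets are $I\cap U_1$ and $I\cap U_2$.

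*Step 2: the horizontal gradients.* Take $I=[\hat y-\varepsilon/2,\hat y+\varepsilon/2]$ and its affine calibration. By (3.1), (3.2) and (4.3),
$$2\gamma_0\le(L+2M/\varepsilon)(|p_1|+|p_2|).$$
Thus, as $\kappa\to0$, both $|p_i|$ stay away from zero and $|p_2|/|p_1|\to1$.

Set $g_i(y)=\tau_i+H(\hat x_i,y,p_i,0)$ and $g=(g_1+g_2)/2$. These functions are bounded independently of $\kappa$, and $g_1-g_2\ge\gamma_0/2$ by (4.3) and (4.4). If $\kappa$ was chosen small enough, then
$$g<g_1\quad\text{and}\quad\frac{|p_2|}{|p_1|}\,g>g_2\qquad\text{on }\mathbb R.\tag{4.5}$$

*Step 3: choice of the facet.* Each of $a_0,b_0$ has distance exactly $\varepsilon/2$ from $U_1$ or from $U_2$. Near an endpoint outside $U_1$, place a positive continuous bump whose support misses $U_1$. Otherwise place a negative bump whose support misses $U_2$. The sum $e$ of the two bumps satisfies $e\le0$ on $U_1$ and $e\ge0$ on $U_2$. If the bumps are tall enough, then
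$$G(y)=\frac1{M|p_1|}\int_{\hat y}^y(g+e)$$
satisfies $|G(a_0)|,|G(b_0)|>2$. Let $I$ and $c$ be given by Lemma 2.2.

If $G-c$ is a calibration, (3.1) gives $y\in I\cap U_1$ with
$$g_1(y)\le M|p_1|G'(y)\le g(y).$$
If $c-G$ is a calibration, (3.2) gives $y\in I\cap U_2$ with
$$g_2(y)\ge M|p_2|G'(y)\ge\frac{|p_2|}{|p_1|}\,g(y).$$
Both contradict (4.5). This proves Theorem 4.1. ∎

**4.2 Corollary.** *Let $\psi$ be a solution with initial datum $\psi_0\in\mathcal A$. Then $\{\psi\ge0\}$ is the largest closed set $E\subset Q$ such that $\chi_E$ is a subsolution and $E\cap\{t=0\}\subset\{\psi_0\ge0\}$. In particular, it depends only on $\{\psi_0\ge0\}$. Likewise, $\{\psi>0\}$ depends only on $\{\psi_0>0\}$.*

*Proof.* The set $\{\psi\ge0\}$ has these properties by Lemma 3.4. If $E$ has them, Theorem 4.1 gives $(1+\|\psi_0\|_\infty)(\chi_E-1)\le\psi$, so $E\subset\{\psi\ge0\}$. For the last statement, consider $-\psi$. ∎

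## 5. Existence of solutions by stability

Equation (1.5) is degenerate parabolic with a continuous nonlinearity, and its second order part is independent of $z$. By the standard theory [CIL, GGIS], it has a unique bounded continuous viscosity solution $\psi_k$ with initial datum $\psi_0\in\mathcal A$, and $|\psi_k|\le\|\psi_0\|_\infty$.

The same theory shows that, for fixed $k$, the solutions for $W_k+\delta|P|^2$ converge locally uniformly to $\psi_k$ as $\delta\to0$. Choose $\delta_k\to0$ so that the error is at most $1/k$ on $\{|z|+t\le k\}$. Replacing $W_k$ by $W_k+\delta_k|P|^2$, we may assume in proving Theorem 1.1 that $\nabla^2W_k>0$.

### 5.1. Stability

**5.1 Theorem (Stability).** *The function $\overline\psi=\limsup^*\psi_k$ is a subsolution of (1.4), and $\underline\psi=\liminf_*\psi_k$ is a supersolution.*

*Proof.* By symmetry it suffices to treat $\overline\psi$. Let $\varphi+w$, with facet $I=[a,b]$, touch $\overline\psi$ from above at $(\hat x,\hat t)$, and let $\zeta$ be a calibration of $I$. Write $\tau=\varphi_t(\hat x,\hat t)$ and $P=(\nabla\varphi(\hat x,\hat t),0)$. Let $\Lambda$ be the first order Taylor polynomial of $\varphi$ at $(\hat x,\hat t)$, and put
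$$d=|x-\hat x|+\operatorname{dist}(y,I)+|t-\hat t|.$$
Fix $\theta>0$. Since $w'=0$ on $I$, there is $\rho\in(0,\hat t)$ such that $\overline\psi\le\Lambda+\theta d/2$ on $\{d\le\rho\}$. For $0<r<\rho/4$, set
$$\Phi^r=\Lambda+\theta|x-\hat x|+\theta\operatorname{dist}(y,[a-r,b+r])+\theta\sqrt{(t-\hat t)^2+r^2}.$$
On $\{d\le\rho\}$ we have $\overline\psi-\Phi^r\le\theta r-\theta d/2$, while $\overline\psi-\Phi^r=-\theta r$ at contact points. So all maximum points of $\overline\psi-\Phi^r$ on this set satisfy $d\le4r$.

Extend $\zeta$ by constants outside $I$, and let $\zeta_r$ be its mollification with a nonnegative kernel supported in $(-r,r)$. Then $|\zeta_r'|\le\|\zeta'\|_\infty$. By (2.1),
$$\limsup_{r\to0}\zeta_r'(y_r)\le\zeta'(y)\qquad\text{whenever }y_r\to y\in I.\tag{5.1}$$

Apply Lemma 2.3(i) to the spatial part of $\Phi^r$ and to $\zeta_r$. This gives $C^2$ functions $\Phi^r_k$ converging uniformly to $\Phi^r$ on $\{d\le\rho\}$. Along a subsequence, $\psi_k-\Phi_k^r$ has interior maximum points converging to a maximum point $(z_r,t_r)$ of $\overline\psi-\Phi^r$. The viscosity inequality for (1.5) yields, in the limit,
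$$\tau+H(z_r,P)\le M|P|\zeta_r'(y_r)+C\theta,\qquad C=1+2L+2M\|\zeta'\|_\infty.\tag{5.2}$$

Along a sequence $r\to0$, the points $(z_r,t_r)$ converge to $(\hat x,y,\hat t)$ with $y\in I$. Since $(\overline\psi-\Phi^r)(z_r,t_r)\ge-\theta r$, upper semicontinuity gives $y\in K$. By (5.1) and (5.2), inequality (3.1) holds at $y$ up to an error $C\theta$. Let $\theta\to0$ and use the compactness of $K$.

For a conventional test function $\Phi$ with $\Phi=\overline\psi$ at $(\hat z,\hat t)$, repeat the argument with $I=\{\hat y\}$, $P=\nabla\Phi(\hat z,\hat t)$ and $\Lambda$ the Taylor polynomial of $\Phi$. Take $\theta<|q|$ and $\zeta_r\equiv\operatorname{sign}q$, and use Lemma 2.3(ii). The result is $\Phi_t+H(\hat z,P)\le0$. ∎

### 5.2. Existence

*Proof of Theorem 1.1.* It remains to check the initial values. Fix $z_0$ and $\rho>0$, and let $Z=\{|x-x_0|\le\rho,\ |y-y_0|\le2\rho\}$. Apply Lemma 2.3(i) with
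$$P=0,\qquad\hat x=x_0,\qquad[a,b]=[y_0-\rho,y_0+\rho],\qquad\theta>2\|\psi_0\|_\infty/\rho,$$
and any admissible $\zeta$. Then $F\ge0$, $F(z_0)=0$, and $F\ge2\|\psi_0\|_\infty$ on $\partial Z$.

For some $C$ independent of $k$, the function $F_k+Ct$ is a strict classical supersolution of (1.5) in $Z$. Hence
$$\psi_k\le\max_Z\psi_0+F_k+Ct+\max_Z|F_k-F|\qquad\text{on }Z\times[0,\infty).$$
It follows that $\overline\psi(z_0,0)\le\max_Z\psi_0$. Letting $\rho\to0$ gives $\overline\psi(\cdot,0)\le\psi_0$, and similarly $\underline\psi(\cdot,0)\ge\psi_0$.

Theorems 4.1 and 5.1 now give $\overline\psi\le\underline\psi$. Thus $\psi_k$ converges locally uniformly to a solution with initial datum $\psi_0$. Uniqueness follows from Theorem 4.1. ∎

## 6. The overturning threshold

### 6.1. Proper solutions

The following notion is due to Giga [G02]. We write his test surfaces as zero sets, and we express the speed condition through integrals of $H$ instead of the convex hull of its primitive. Only the form stated here is used.

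**6.1 Definition.** An upper semicontinuous function $h:\mathbb R^n\times[0,\infty)\to\mathbb R$ is a *proper subsolution* of (1.1) if the following hold.

(P1) It is a viscosity subsolution of (1.1) in the usual sense.

(P2) Let $\hat t>0$ and $\mu<\hat h:=h(\hat x,\hat t)$. Let $\varphi\in C^1$ satisfy $\varphi(\hat x,\hat t)=0$ and $p:=\nabla\varphi(\hat x,\hat t)\ne0$. If $h\le\mu$ on $\{\varphi<0\}$ near $(\hat x,\hat t)$, then
$$\int_\mu^{\hat h}g(y)\,dy\le0,\qquad\text{where }g(y)=\varphi_t(\hat x,\hat t)+H(\hat x,y,p,0).\tag{6.1}$$

A function $h$ is a *proper supersolution* if $-h$ is a proper subsolution for $\check H(x,y,p,q)=-H(x,-y,-p,q)$.

The substitution
$$\psi\mapsto-\psi(x,-y,t),\qquad h\mapsto-h,\qquad H\mapsto\check H,\qquad J\mapsto-J\tag{6.2}$$
exchanges sub- and supersolutions and preserves (1.8). It also preserves $M_*$, because the integrand in (1.6) has integral zero over $[r_1,r_3]$. So it suffices to discuss subsolutions.

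We use the assumption $M\ge M_*(J)$ in the following form. If $g$ is as in (6.1), $[a,\hat h]\subset J$, and $c$ is the average of $g$ over $[a,\hat h]$, then
$$\int_a^y(g-c)\le2M|p|\qquad\text{for }y\in[a,\hat h].\tag{6.3}$$

**6.2 Proposition.** *Let $M\ge M_*(J)$. Let $E\subset Q$ be closed with $\{y\le\alpha\}\subset E\subset\{y\le\beta\}$, and let $\chi_E$ be a subsolution of (1.4). Then $h(x,t)=\max\{y:(x,y,t)\in E\}$ is a proper subsolution.*

*Proof.* The function $h$ is upper semicontinuous because $E$ is closed and bounded above in $y$. If $\phi$ touches $h$ from above, then $\chi_E-(\phi-y)$ has a local maximum at the corresponding point of the graph. The conventional test gives (P1).

Let $\varphi,\mu$ be as in (P2). Since $p\ne0$, the set $\{\varphi<0\}$ has points arbitrarily near $(\hat x,\hat t)$, so $\mu\ge\alpha$. For every $a\in(\mu,\hat h]$, the function $1+\varphi$ with facet $[a,\hat h+1]$ touches $\chi_E$ from above, and the contact set lies in $[a,\hat h]$. Taking $a=\hat h$ and a calibration with $\zeta'(\hat h)=0$ gives $g(\hat h)\le0$.

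Suppose that (6.1) fails. Then $\int_{\mu'}^{\hat h}g>0$ for some $\mu'\in(\mu,\hat h)$. The average of $g$ over $[a,\hat h]$ tends to $g(\hat h)\le0$ as $a\uparrow\hat h$. It therefore attains a positive maximum $c$ over $[\mu',\hat h)$, say at $a$. By this choice and (6.3),
$$G(y):=\int_a^y(g-c)=-\int_y^{\hat h}(g-c)\in[0,2M|p|]\qquad\text{for }y\in[a,\hat h].$$
For $\lambda\in(0,1)$, define on $[a,\hat h]$
$$\zeta(y)=-1+(1-\lambda)\frac{G(y)}{M|p|}+\lambda\frac{y-a}{\hat h-a}.$$
Then $|\zeta|\le1$, $\zeta(a)=-1$ and $|\zeta(\hat h)|<1$. So $\zeta$ extends to a calibration of $[a,\hat h+1]$. Since $c>0$, for small $\lambda$ we have $M|p|\zeta'<g$ on $[a,\hat h]$. This contradicts the faceted test. ∎

**6.3 Proposition.** *Assume either that $h$ is a $J$-valued proper subsolution and $M\ge M_*(J)$, or that $h$ is a continuous viscosity subsolution of (1.1). Then the characteristic function of $E=\{y\le h(x,t)\}$ is a subsolution of (1.4).*

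*Proof. Step 1: the conventional test.* Let $\chi_E-\Phi$ have a local maximum at a point where $\Phi_y\ne0$. The point lies in $E$, since otherwise $\Phi$ would have a local minimum there. So it minimizes $\Phi$ locally over $E$. As $E$ is a subgraph, the point lies on the graph of $h$ and $\Phi_y<0$. The level set of $\Phi$ through it is locally the graph of a $C^1$ function touching $h$ from above. Now (P1) and homogeneity give $\Phi_t+H(z,\nabla\Phi)\le0$.

*Step 2: the inequality at the top point.* Consider a faceted test at $(\hat x,\hat t)$ with facet $[a,b]$ and calibration $\zeta$. If the contact value is $0$, the $(x,t)$-part of the test function has a local minimum, and (3.1) reads $0\le0$. Otherwise write the test function as $1+\varphi+w$ with $\varphi(\hat x,\hat t)=0$. Define $\hat h$, $p$ and $g$ as in (P2), now allowing $p=0$. Then $\hat h\ge a$ and $K=[a,\min\{b,\hat h\}]$. We claim that $g(\hat h)\le0$.

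Put $\tilde w(y)=\int_{\min\{y,a\}}^a|w'|$. This function is $C^1$ and nonincreasing, vanishes on $[a,\infty)$, and is at least $w$ on $(-\infty,a]$. Since $E$ is a subgraph, there are a compact neighborhood $N$ of $(\hat x,\hat t)$ and $\rho>0$ such that
$$\varphi+\tilde w\ge0\qquad\text{on }E'=\{(x,y,t)\in E:(x,t)\in N,\ y\ge a-\rho\}.\tag{6.4}$$
For $\kappa\ge0$, minimize
$$\Phi_\kappa=\varphi+\tilde w+|x-\hat x|^2+|t-\hat t|^2+(\hat h-y)_+^2-\kappa y$$
over the compact set $E'$. For $\kappa=0$ the only minimizer is $(\hat x,\hat h,\hat t)$, so the minimizers converge to this point as $\kappa\downarrow0$. For small $\kappa>0$ they are local maximum points of $\chi_E-\Phi_\kappa$, and $\partial_y\Phi_\kappa\le-\kappa$. Step 1 applies, and the claim follows in the limit.

*Step 3: the faceted test.* If $\hat h=a$ or $p=0$, then Step 2 and (2.1) give $g(a)\le0\le M|p|\zeta'(a)$, which is (3.1).

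Let $\hat h>a$ and $p\ne0$. By (6.4), $h<a$ on $N\cap\{\varphi<0\}$. This cannot happen if $h$ is continuous. In the other case it shows that $[a,\hat h]\subset J$, and (P2) gives $\int_a^{\hat h}g\le0$.

Suppose that $g>M|p|\zeta'$ on all of $K$. If $\hat h\le b$, then
$$\int_a^{\hat h}g>M|p|(\zeta(\hat h)+1)\ge0,$$
a contradiction. If $\hat h>b$, let $c\le0$ be the average of $g$ over $[a,\hat h]$. Then
$$\int_a^b(g-c)\ge\int_a^bg>2M|p|,$$
which contradicts (6.3). ∎

### 6.2. Strong diffusion

*Proof of Theorem 1.2(a).* By Lemma 3.4, $\chi_{\{\psi\ge0\}}$ is a subsolution and $\chi_{\{\psi>0\}}$ is a supersolution.

For $\sigma>0$, the function $\alpha-\sigma e^{Lt}$ is a classical subsolution of (1.1), by (1.2) and (1.8). By Proposition 6.3, the characteristic function of its subgraph is a subsolution of (1.4). At $t=0$, a function of $y$ in $\mathcal A$ separates it from $\chi_{\{\psi_0>0\}}$. Apply Theorem 4.1 and let $\sigma\to0$ to obtain $\{y<\alpha\}\subset\{\psi>0\}$. By (6.2), also $\{\psi\ge0\}\subset\{y\le\beta\}$.

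So Proposition 6.2 applies to the closed set $E=\{\psi\ge0\}$. Its height function $\overline u$ is a $J$-valued proper subsolution with $\overline u(\cdot,0)=u_0^*$.

Let $h$ be any $J$-valued proper subsolution with $h(\cdot,0)\le u_0^*$. Proposition 6.3 and Corollary 4.2 give
$$\{y\le h\}\subset E\subset\{y\le\overline u\}.$$
Thus $h\le\overline u$. The choice $h=\overline u$ gives $E=\{y\le\overline u\}$. The statement about $\underline u$ follows from (6.2). ∎

**6.4 Remark.** Without (1.8), use the barriers $\alpha-\sigma-Lt$ and $\beta+\sigma+Lt$. The same proof gives Theorem 1.2(a) on any time interval $[0,T)$, with $J$ replaced by $[\alpha-LT,\beta+LT]$ in the threshold and in the range of the sub- and supersolutions.

### 6.3. Weak diffusion

*Proof of Theorem 1.2(b).* Since $M<M_*(J)$, there are $x_0$, a unit vector $p$ and $\alpha<r_1<r_2<r_3<\beta$ with $\int_{r_1}^{r_2}(m-c)>2M$. Here $m(y)=H(x_0,y,p,0)$, and $c$ is its average over $[r_1,r_3]$. Choose $\sigma>0$ so that
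$$\int_{r_1}^{r_2}(m-c-2\sigma)>2M,\qquad\int_{r_2}^{r_3}(c-m-2\sigma)>2M.\tag{6.5}$$
First take the Riemann datum $u_0=\beta$ on $\{p\cdot(x-x_0)\ge0\}$ and $u_0=\alpha$ elsewhere. By Corollary 4.2 we may represent all data by (1.7). Then $\psi_0=p\cdot(x-x_0)$ near $\{x_0\}\times[r_1,r_3]$.

Let $G(y)=\int_{r_1}^y(m-c-2\sigma)$. Let $b$ be the first point after $r_1$ where $G=2M$, and let $a$ be the last zero of $G$ before $b$. Then $\zeta=G/M-1$ is a calibration of $I_1=[a,b]\subset[r_1,r_2)$. Put
$$\varphi=p\cdot(x-x_0)+|x-x_0|^2-(c+\sigma)t,\qquad w=\operatorname{dist}(y,I_1)^2,$$
and let $Z=\{|x-x_0|\le\rho,\ \operatorname{dist}(y,I_1)\le\rho\}$ with $\rho$ small. At $t=0$, the function $\psi-\varphi-w$ is nonpositive on $Z$ and at most $-\rho^2$ on $\partial Z$. By continuity it is negative on $\partial Z\times[0,t_0]$ for some $t_0>0$.

Suppose that it is positive somewhere in $Z\times[0,t_0)$. After subtracting $\gamma/(t_0-t)$ with small $\gamma$, we get an interior maximum at positive time. Lemma 3.3 and (1.2) then give a point $s\in I_1$ with
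$$-c-\sigma+m(s)\le M\zeta'(s)+C\rho=m(s)-c-2\sigma+C\rho,$$
where $C$ is independent of $\rho$. This is false for small $\rho$. Hence, for $x$ near $x_0$ and small $t$,
$$\psi\le p\cdot(x-x_0)+|x-x_0|^2-(c+\sigma)t\qquad\text{if }y\in I_1.$$

Apply the same argument to $-\psi$, using the second inequality in (6.5). It gives an interval $I_2\subset[r_2,r_3]$ on which
$$\psi\ge p\cdot(x-x_0)-|x-x_0|^2-(c-\sigma)t.$$
Take $x=x_0+ctp$ with $t>0$ small, and $y_i\in I_i$. Then $y_1<y_2$ and
$$\psi(x,y_1,t)\le-\sigma t+c^2t^2<0<\sigma t-c^2t^2\le\psi(x,y_2,t).$$

Finally, replace the jump of $u_0$ by a smooth monotone transition of width $\delta$. The function (1.7) changes by $O(\delta)$ uniformly, and by Theorem 4.1 so does $\psi$. The strict signs at these two points persist for small $\delta$. ∎

## 7. Conservation laws

Let $H=f'(y)\cdot p$. We use the following results of Kruzhkov [K]. Each $u_0\in L^\infty$ has a unique bounded entropy solution $u\in C([0,\infty);L^1_{\rm loc})$. It satisfies
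$$\partial_t(u-s)_++\operatorname{div}\big(\chi_{\{u>s\}}(f(u)-f(s))\big)\le0\qquad\text{for all }s\in\mathbb R\tag{7.1}$$
in the sense of distributions. Two entropy solutions satisfy
$$\int_{B_R(x_0)}(u-\tilde u)_+(x,t)\,dx\le\int_{B_{R+Lt}(x_0)}(u_0-\tilde u_0)_+\,dx.\tag{7.2}$$

Let $u^\sharp(x,t)$ and $u_\sharp(x,t)$ be the essential upper and lower limits of $u$ at $(x,t)$ in space-time. They are upper and lower semicontinuous, respectively. Continuity in $L^1_{\rm loc}$ gives $u_\sharp(\cdot,t)\le u(\cdot,t)\le u^\sharp(\cdot,t)$ a.e., for every $t$. Comparison with constants in (7.2) gives $u^\sharp(\cdot,0)\le u_0^*$ and $u_\sharp(\cdot,0)\ge u_{0*}$.

The link between entropy solutions and proper solutions goes back to [G02]. We prove the statement that we need.

**7.1 Lemma.** *The function $u^\sharp$ is a proper subsolution, and $u_\sharp$ is a proper supersolution.*

*Proof.* By symmetry it suffices to treat $u^\sharp$. For $\varphi\in C^1$ and $s\in\mathbb R$, write
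$$R_s[\varphi](x,t)=\int_s^{\max\{s,u(x,t)\}}\big(\varphi_t+f'(y)\cdot\nabla\varphi\big)\,dy.$$
Let $B$ be an open ball in $\mathbb R^n\times(0,\infty)$ and let $\lambda\in\mathbb R$. Suppose that $B\cap\{u>s,\ \varphi<\lambda\}$ lies, up to a null set, in a compact subset of $B$. Test (7.1) with $(\lambda-\varphi)_+$ times a cutoff equal to one near that compact set. The terms containing derivatives of the cutoff vanish, and we obtain
$$\int_{B\cap\{\varphi<\lambda\}}R_s[\varphi]\le0.\tag{7.3}$$

*Proof of (P1).* Suppose that $u^\sharp-\varphi$ has a strict local maximum, equal to zero, at a point where $\varphi_t+f'(\varphi)\cdot\nabla\varphi>0$. Choose a small ball $B$ about this point, and then $\sigma>0$, so that $B\cap\{u^\sharp\ge\varphi-\sigma\}$ is compact and
$$\varphi_t+f'(y)\cdot\nabla\varphi>0\qquad\text{in }B\text{ whenever }|y-\varphi|\le\sigma.$$
Then (7.3) applies with $\lambda=s+\sigma$, for every $s$. Its integrand is positive a.e. on $\{\varphi-\sigma<s<u\}$ and zero on the rest of the domain of integration. So this set has measure zero in $B$. Taking all rational $s$ gives $u\le\varphi-\sigma$ a.e. in $B$. This contradicts $u^\sharp=\varphi$ at the center.

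*Proof of (P2).* Suppose that (6.1) fails for $h=u^\sharp$. Choose $c,\rho>0$ so that $G(y)=\int_\mu^y(g-2c)$ is positive on $[\hat h,\hat h+\rho]$. Let $s$ minimize $G$ on $[\mu,\hat h+\rho]$. Since $G(\mu)=0$, we have $s<\hat h$, and
$$\int_s^yg\ge2c(y-s)\qquad\text{for }y\in[s,\hat h+\rho].$$
Set $\tilde\varphi=\varphi+|x-\hat x|^2+|t-\hat t|^2$. In a small ball $B$ about $(\hat x,\hat t)$ we have $u\le\hat h+\rho$ a.e. By continuity of the derivatives of $\tilde\varphi$, we may also assume that $R_s[\tilde\varphi]\ge c(u-s)_+$ a.e. in $B$.

Since $s\ge\mu$, we have $\varphi\ge0$ a.e. on $B\cap\{u>s\}$. So, up to a null set, $B\cap\{u>s,\ \tilde\varphi<\lambda\}$ lies within distance $\sqrt\lambda$ of $(\hat x,\hat t)$. For small $\lambda>0$, (7.3) therefore gives $u\le s$ a.e. on $B\cap\{\tilde\varphi<\lambda\}$. This set is a neighborhood of $(\hat x,\hat t)$, which contradicts $\hat h>s$. ∎

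*Proof of Theorem 1.3.* Let $u$ be the entropy solution with datum $u_0^*$. By Lemma 7.1 and the maximality of $\overline u$, we have $u^\sharp\le\overline u$. So $u(\cdot,t)\le\overline u(\cdot,t)$ a.e.

For the converse, let $u^j$ be the entropy solution with the Lipschitz datum
$$u_0^j(x)=\sup_{x'}\big(u_0^*(x')-j|x-x'|\big)+\frac1j.$$
These data take values in $J'=[\alpha,\beta+1]$ and decrease to $u_0^*$. Consider (1.4) with a strength $M'>M_*(J')$. By Lemma 7.1, Proposition 6.3 and (6.2), the function $\chi_{\{y\le\overline u\}}$ is a subsolution of this equation and $\chi_{\{y<u^j_\sharp\}}$ is a supersolution. At $t=0$ they are separated by $\min\{1,j(u_0^j(x)-y)_+\}\in\mathcal A$.

Theorem 4.1 gives $\overline u\le u^j_\sharp$, and hence $\overline u(\cdot,t)\le u^j(\cdot,t)$ a.e. By (7.2), $u^j(\cdot,t)\to u(\cdot,t)$ in $L^1_{\rm loc}$. Thus $\overline u(\cdot,t)=u(\cdot,t)$ a.e. The statement for $\underline u$ follows from (6.2).

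If $u_0$ is continuous a.e., then $u_0^*=u_{0*}$ a.e., so $\overline u(\cdot,t)=\underline u(\cdot,t)$ a.e. By Theorem 1.2(a), the set $\{\psi(\cdot,t)=0\}=\{\underline u\le y\le\overline u\}$ has measure zero. Off this set, the sign of $\psi_k(\cdot,t)$ converges to that of $\psi(\cdot,t)$ by Theorem 1.1. Dominated convergence completes the proof. ∎
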